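\documentclass[10pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\gBF}{\mathfrak{BF}_{\gr}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Det}{Det}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
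\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{nota}[equation]{Notation}
\newtheorem*{note}{Note}

\title[Lifts of morphisms between graded Grothendieck groups]{Existence and homotopy classification of lifts of morphisms between graded Grothendieck groups of Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every morphism of scaled, preordered modules $\gBF(E)\to\gBF(F)$ between the Bowen-Franks modules of two countable graphs is induced by a graded, diagonal preserving $\ast$-homomorphism $L_\ell(E)\to L_\ell(F)$, and that isomorphisms lift to graded homotopy equivalences. Here $\ell$ is any commutative unital ring with involution. When $\ell$ is a field or, more generally, a Euclidean domain, we determine all lifts of a given morphism up to graded homotopy: they are parametrized by an explicit abelian group. It follows that Hazrat's graded classification conjecture, which was recently shown to fail up to isomorphism, holds up to graded homotopy for all countable graphs. This was known for finite primitive graphs. For the $C^\ast$-algebras of countable graphs, we show that gauge equivariant lifts exist and are unique up to equivariant homotopy.
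\end{abstract}

\maketitle

\section{Introduction}

Let $\ell$ be a commutative unital ring with involution. The Leavitt path algebra $L_\ell(E)$ of a directed graph $E$ is a $\Z$-graded $\ast$-algebra, and its graded Grothendieck group $K_0^{\gr}(L_\ell(E))$ is a preordered module over the group ring of $\Z$. The classes of the idempotents of degree zero form a subset of this module, its \emph{scale}, which replaces the order unit $[L_\ell(E)]$ when $E$ has infinitely many vertices. The Bowen-Franks module $\gBF(E)$ is a combinatorial model for this invariant. There is a map of scaled modules
\[
\can\colon \gBF(E)\to K_0^{\gr}(L_\ell(E)),
\]
which is an isomorphism if $\ell$ is a principal ideal domain. Definitions are given in Section \ref{sec:prelim}.

In \cite{hazrat}, Hazrat made three predictions about $K_0^{\gr}$ on unital Leavitt path algebras over a field: that it is a full functor, that it is faithful modulo inner automorphisms, and that it is a complete invariant for graded isomorphism.

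Fullness was proved by Arnone \cite[Theorem 6.1]{lift} for finite graphs. His lifts are diagonal preserving $\ast$-homomorphisms and exist over every $\ell$. Independently, Va\v{s} \cite[Theorem 3.2]{vas} constructed graded algebra lifts over a field, for graphs with finitely many vertices of which the source graph has countably many edges. Another proof for finite graphs appears in \cite{bdhr}, and a version for finite vertex-weighted graphs in \cite{dhn}.

The other two predictions are false. Ara and Pardo \cite[Example 6.7]{towards} disproved faithfulness. Bilich and Dor-On \cite{bd} recently found finite primitive graphs with isomorphic pointed invariants whose algebras are not graded isomorphic over any field. Thus a morphism may have many essentially different lifts, and an isomorphism may have no invertible one. On the positive side, Arnone \cite{homotopy} used graded bivariant $K$-theory to show that, over a field, finite \emph{primitive} graphs with isomorphic pointed invariants have graded homotopy equivalent algebras.

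In this article we extend the lifting theorem to all countable graphs and determine all the lifts up to graded polynomial homotopy. Our first result contains \cite[Theorem 6.1]{lift}, the fullness theorem of \cite{vas} and the classification theorem of \cite{homotopy}.

\begin{thm}[Theorems \ref{thm:lift} and \ref{thm:anyring}]\label{thm:intro-lift}
Let $E$ be a countable graph, $F$ any graph and $\phi\colon\gBF(E)\to\gBF(F)$ a morphism of scaled modules.
\begin{itemize}
\item[i)] There is a graded, diagonal preserving $\ast$-homomorphism $f\colon L_\ell(E)\to L_\ell(F)$ such that $K_0^{\gr}(f)\circ\can=\can\circ\,\phi$.
\item[ii)] If $F$ is countable and $\phi$ is an isomorphism, then $f$ can be chosen to be a graded homotopy equivalence, with a homotopy inverse that is again a graded, diagonal preserving $\ast$-homomorphism.
\end{itemize}
If both graphs have finitely many vertices and $\phi$ preserves the order unit, then these maps and homotopies are unital.
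\end{thm}

The graphs may be reducible, and may have sinks, sources, infinite emitters and infinitely many vertices. Part i) fails for uncountable $E$ (Proposition \ref{prop:sharp}), and by \cite{bd} one cannot ask for an isomorphism in part ii). We deduce part ii) from the following theorem, which is our main result. In Definition \ref{defn:omega} we attach to $\phi$ an abelian group $\Omega(\phi)$, given as an explicit cokernel built from subgroups of $\gBF(F)\otimes_\Z\ell^\times$.

\begin{thm}[Theorem \ref{thm:classes}]\label{thm:intro-classes}
Let $\ell$ be a Euclidean domain, for example a field or $\Z$, and let $E$, $F$ and $\phi$ be as above. The graded homotopy classes of graded homomorphisms $L_\ell(E)\to L_\ell(F)$ that induce $\phi$ are in bijection with $\Omega(\phi)$. Each class contains a diagonal preserving map.
\end{thm}

In particular, over the field with two elements $K_0^{\gr}$ is fully faithful up to homotopy (Corollary \ref{coro:faithful}). In general it is not, but it always detects homotopy equivalences.

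\begin{thm}[Theorem \ref{thm:equiv}]\label{thm:intro-equiv}
Let $\ell$ be a Euclidean domain and let $E$ and $F$ be countable graphs. A graded homomorphism $L_\ell(E)\to L_\ell(F)$ is a graded homotopy equivalence if and only if it induces an isomorphism of scaled modules on $K_0^{\gr}$. The two algebras are graded homotopy equivalent if and only if their scaled graded Grothendieck groups are isomorphic.
\end{thm}

Arnone asked in \cite{lift} whether a lift of an isomorphism has to be an isomorphism. Theorem \ref{thm:intro-equiv} says that this is always so in the homotopy category. Our method also applies to graph $C^\ast$-algebras, where the group $\Omega(\phi)$ disappears.

\begin{thm}[Theorem \ref{thm:cstar}]\label{thm:intro-cstar}
For countable graphs $E$ and $F$, the equivariant homotopy classes of gauge equivariant $\ast$-homomorphisms $C^\ast(E)\to C^\ast(F)$ correspond bijectively to the morphisms of scaled modules $\gBF(E)\to\gBF(F)$.
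\end{thm}

This extends the theorem of Bilich, Dor-On and Ruiz \cite{bdr}, which classifies the stabilized $C^\ast$-algebras of finite graphs without sinks or sources up to equivariant homotopy equivalence; see Remark \ref{rmk:bdr}.

The article is laid out as follows. Section \ref{sec:prelim} fixes terminology. Section \ref{sec:idem} compares homogeneous idempotents by means of matricial subalgebras, and Section \ref{sec:lift} uses this to construct lifts. In Section \ref{sec:frames} we classify certain countable families of homogeneous elements, which we call frames, up to homotopy. In Section \ref{sec:classes} we decompose a homomorphism into frames and prove Theorem \ref{thm:intro-classes}. Section \ref{sec:equiv} deals with homotopy equivalences and Section \ref{sec:cstar} with $C^\ast$-algebras.

\begin{note}
Several ingredients come from earlier work. Section \ref{sec:idem} is essentially standard (compare \cite{lpabook,stein,arcor}); we include proofs because we need it over $\Z$ and over polynomial rings, and inside the diagonal. The proof of Theorem \ref{thm:lift} is the inductive construction of Va\v{s} \cite{vas}, carried out in the diagonal and applied to vertices as well as edges, together with the reduction to $\ell=\Z$ used in \cite{lift}. Comparing two homomorphisms through the $K_1$-class of a unit which relates the images of the edges is a technique from the theory of Cuntz-Krieger algebras \cite{rordam}. It is used for homotopy classification in \cite{cm,homotopy} and, for correspondences of graph $C^\ast$-algebras without the gauge action, in \cite{bm}. Versions of Lemma \ref{lem:det} iii) and iv) for unital ultramatricial algebras over a field are in \cite{homotopy}.

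What allows us to treat all countable graphs is the following. We record each determinant in the corner where it arises, so that no idempotent needs to be full. We use inverse limits to join infinitely many homotopies into a single polynomial one. Finally, we treat the family of all vertices in the same way as the family of edges leaving a vertex. No bivariant $K$-theory is needed.
\end{note}

\begin{nota}
We write $\Z[\sigma]$ for the group ring of the infinite cyclic group generated by $\sigma$; thus $\sigma$ is invertible. Countable sets may be finite. Homomorphisms of algebras are $\ell$-linear and need not be unital. For idempotents, $p\le q$ means that $pq=qp=p$.
\end{nota}

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}
A graph $E$ has a set of vertices $E^0$, a set of edges $E^1$, and source and range maps $s,r\colon E^1\to E^0$. It is \emph{countable} if both sets are. The set $\reg(E)$ of \emph{regular} vertices consists of those $v$ for which $s^{-1}(v)$ is finite and nonempty. A path is a vertex or a sequence of edges $e_1\cdots e_n$ with $r(e_i)=s(e_{i+1})$.

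Each edge $e$ has a \emph{degree} $|e|\in\Z$, and the degree of a path is the sum of the degrees of its edges. The case of interest is the standard one, $|e|=1$ for all $e$. All we shall assume is that no closed path of positive length has degree zero. The extra generality is used only to treat stabilizations.

\subsection{Leavitt path algebras}
The algebra $L(E)=L_\ell(E)$ is generated by pairwise orthogonal idempotents $v\in E^0$ and by elements $e,e^\ast$ for $e\in E^1$, subject to
\begin{gather*}
s(e)e=e=er(e),\qquad r(e)e^\ast=e^\ast=e^\ast s(e),\qquad e^\ast e'=\delta_{e,e'}r(e),\\
v=\sum_{s(e)=v}ee^\ast\qquad(v\in\reg(E)).\tag{CK2}
\end{gather*}
It is a $\ast$-algebra, spanned by the elements $\alpha\beta^\ast$ with $\alpha,\beta$ paths of the same range, and graded by $|\alpha\beta^\ast|=|\alpha|-|\beta|$. We have $L_\ell(E)=\ell\otimes_\Z L_\Z(E)$. If $0\neq\lambda\in\ell$ and $v\in E^0$ then $\lambda v\ne0$, as one sees from the usual action of $L(E)$ on the free module over the set of paths that are infinite or end at a sink.

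The \emph{diagonal} $D(E)$ is the span of the elements $\alpha\alpha^\ast$. It is a commutative subalgebra, and it contains $\alpha D(E)\alpha^\ast$ and $\alpha^\ast D(E)\alpha$ for each path $\alpha$. A map $L(E)\to L(F)$ is \emph{diagonal preserving} if it sends $D(E)$ into $D(F)$. For finite sets $X\subset E^0$ and $Z\subset s^{-1}(v)$ we have diagonal projections
\[
1_X=\sum_{v\in X}v,\qquad q_{v,Z}=v-\sum_{e\in Z}ee^\ast .
\]
The elements $1_X$ are local units for $L(E)$. If $E^0$ is finite, $1_E:=1_{E^0}$ is a unit element.

\subsection{Scaled modules}
A \emph{scaled module} is a $\Z[\sigma]$-module $M$ with a submonoid $M_+=\sigma M_+$, the \emph{cone}, and a subset of $M_+$, the \emph{scale}. We write $a\le b$ if $b-a\in M_+$. A \emph{morphism} is a $\Z[\sigma]$-linear map that sends cone into cone and scale into scale. An \emph{isomorphism} is a morphism whose inverse is a morphism. Forgetting the scale gives a \emph{preordered module}.

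Let $R$ be a $\Z$-graded ring with local units of degree zero, and consider the ring of finitely supported matrices
\[
\widehat R=\bigoplus_{i,j\in\Z}R_{j-i}\,\eps_{i,j}.
\]
Graded unital $R$-modules are the same as unital $\widehat R$-modules (see \cite[Section 2]{stein}). So $K_0^{\gr}(R)=K_0(\widehat R)$ is the group completion of the monoid of equivalence classes of idempotent matrices over $\widehat R$. Its cone is the image of this monoid, and $\sigma$ acts through $\eps_{i,j}\mapsto\eps_{i+1,j+1}$. Its scale consists of the classes $[p]:=[p\,\eps_{0,0}]$ of the idempotents $p\in R_0$. If $p,p'\in R_0$ are idempotents, $x\in R_k$ and $y\in R_{-k}$, then the elements $x\eps_{0,k}$ and $y\eps_{k,0}$ show that
\begin{equation}\label{eq:shift}
xy=p,\quad yx=p'\qquad\Longrightarrow\qquad[p]=\sigma^k[p'].
\end{equation}

\subsection{Bowen-Franks modules}
The $\Z[\sigma]$-module $\gBF(E)$ has generators $[v]$, $v\in E^0$, and relations
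\[
[v]=\sum_{s(e)=v}\sigma^{|e|}[r(e)]\qquad(v\in\reg(E)).
\]
Put $[1_X]=\sum_{v\in X}[v]$ and $[q_{v,Z}]=[v]-\sum_{e\in Z}\sigma^{|e|}[r(e)]$. The cone of $\gBF(E)$ is the monoid generated by all the elements $\sigma^i[q_{v,Z}]$, where $Z$ may be empty. Its scale is
\[
\Sigma(E)=\{b: 0\le b\le[1_X]\text{ for some finite }X\subset E^0\}.
\]
By \eqref{eq:shift}, $[v]\mapsto[v]$ defines an order preserving module map $\can\colon\gBF(E)\to K_0^{\gr}(L_\ell(E))$, which is natural in $\ell$.

If $E^0$ is finite, then $\Sigma(E)$ is the interval between $0$ and the order unit $[1_E]$. Hence, for graphs with finitely many vertices, an order preserving module map sending $[1_E]$ to $[1_F]$ is a morphism of scaled modules. For finite graphs these are the maps considered in \cite{lift}.

\subsection{Homotopies}
We give the variable $t$ degree zero. An \emph{elementary homotopy} between graded homomorphisms $f,g\colon R\to S$ is a graded homomorphism $h\colon R\to S[t]$ with $\ev_0h=f$ and $\ev_1h=g$. \emph{Graded homotopy}, written $f\sim g$, is the equivalence relation generated by elementary homotopies. It is compatible with composition, and we write $[R,S]$ for the set of classes. A \emph{graded homotopy equivalence} is a graded homomorphism which is invertible up to $\sim$. Homotopies are not required to preserve involutions or diagonals.

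\section{Graded idempotents and matricial subalgebras}\label{sec:idem}

Fix a graph $F$. Its covering graph $\widetilde F$ has vertices $v_i$ and edges $e_i$, for $v\in F^0$, $e\in F^1$ and $i\in\Z$, with $s(e_i)=s(e)_i$ and $r(e_i)=r(e)_{i+|e|}$. It is acyclic by our assumption on degrees. The elements
\[
v_i=v\,\eps_{i,i},\qquad e_i=e\,\eps_{i,i+|e|},\qquad e_i^\ast=e^\ast\eps_{i+|e|,i}
\]
generate $\widehat{L(F)}$ and satisfy the defining relations of $L(\widetilde F)$.

For a finite subgraph $H\subset\widetilde F$, let $B_H\subset\widehat{L(F)}$ be the subalgebra generated by the vertices of $H$, its edges and their adjoints. Then $\widehat{L(F)}$ is the directed union of the $B_H$. For $\nu\in H^0$ put
\[
q_\nu=q_\nu^H=\nu-\sum_{e\in H^1,\ s(e)=\nu}ee^\ast .
\]
Let $T_H$ be obtained from $H^0$ by removing the regular vertices of $\widetilde F$ all of whose outgoing edges lie in $H$.

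\begin{lem}\label{lem:matricial}
The elements $\alpha q_\nu\beta^\ast$, where $\nu\in T_H$ and $\alpha,\beta$ are paths in $H$ with range $\nu$, are the matrix units of an isomorphism $B_H\cong\prod_{\nu\in T_H}M_{n_\nu}(\ell)$. If $\gamma$ is a path in $H$, then $\gamma\gamma^\ast$ is a sum of diagonal matrix units.
\end{lem}
\begin{proof}
The $q_\nu$ are orthogonal projections, and $q_\nu e=0=e^\ast q_\nu$ for all $e\in H^1$. Hence $q_{r(\beta)}\beta^\ast\gamma q_{r(\gamma)}=\delta_{\beta,\gamma}q_{r(\beta)}$ for all paths $\beta,\gamma$ in $H$, and the given elements multiply as matrix units. If $\nu\notin T_H$, then $q_\nu=0$ by (CK2). If $\nu\in T_H$, then either $\nu$ is a sink of $\widetilde F$ and $q_\nu=\nu$, or $\nu$ emits an edge $e\notin H^1$ and $e^\ast q_\nu e=r(e)$. In both cases $\lambda q_\nu\neq0$ for $\lambda\ne0$, so the matrix units are linearly independent.

Since $H$ is finite and acyclic, induction on the length of the longest path of $H$ starting at $\nu$ gives $\nu=\sum_\alpha\alpha q_{r(\alpha)}\alpha^\ast$, where $\alpha$ runs over the paths of $H$ with source $\nu$. Substituting this in $e=e\,r(e)$ and in $\gamma\gamma^\ast=\gamma\,r(\gamma)\gamma^\ast$ shows that the matrix units span $B_H$ and proves the last assertion.
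\end{proof}

We call a domain \emph{projective-free} if its finitely generated projective modules are free. If $\ell$ is a principal ideal domain then $\ell$ is projective-free, and so is $\ell[t]$, by Seshadri's theorem \cite{seshadri}.

\begin{prop}\label{prop:idem}
Let $\ell$ be a projective-free domain. Then $\can\colon\gBF(F)\to K_0^{\gr}(L(F))$ is an isomorphism of scaled modules. Moreover, the following hold for idempotents $p,p'\in L(F)_0$.
\begin{itemize}
\item[i)] If $[p]=0$, then $p=0$.
\item[ii)] If $0\le b\le[p]$, then $b=[p'']$ for some idempotent $p''\le p$ in $L(F)_0$. If $p\in D(F)$, then $p''$ can be taken to be a projection in $D(F)$.
\item[iii)] If $[p]=\sigma^k[p']$, there are $x\in pL(F)_kp'$ and $y\in p'L(F)_{-k}p$ with $xy=p$ and $yx=p'$. If $p,p'\in D(F)$, we can arrange that $y=x^\ast$ and $xD(F)x^\ast\subset D(F)$.
\end{itemize}
\end{prop}
\begin{proof}
By Lemma \ref{lem:matricial}, the idempotent matrices over $B_H$ are classified up to equivalence by their ranks in the blocks. Thus $K_0(B_H)=\Z^{T_H}$, with basis $\{[q_\nu]\}$, and its cone consists of the nonnegative vectors. Since $H$ is acyclic, the elements
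\[
\bar q_\nu=\nu-\sum_{e\in H^1,\ s(e)=\nu}r(e)\qquad(\nu\in H^0)
\]
form a basis of $\Z^{H^0}$. The map $\nu\mapsto[\nu]$ sends $\bar q_\nu$ to $[q_\nu]$. It therefore induces an isomorphism $\Z^{H^0}/\langle\bar q_\nu:\nu\notin T_H\rangle\cong K_0(B_H)$, which takes the monoid generated by the $\bar q_\nu$ onto the cone. The colimit over $H$ of these quotients is $\gBF(F)$, with $v_i$ corresponding to $\sigma^i[v]$, and the $\bar q_\nu$ give exactly the generators of $\gBF(F)_+$. Hence $\can$ is an isomorphism of preordered modules.

Finitely many equalities and inequalities in $K_0^{\gr}(L(F))$ already hold in some $K_0(B_H)$, where they become statements about ranks. This proves i), as well as the first assertions of ii) and iii); for iii) one compares $p\eps_{0,0}$ with $p'\eps_{k,k}$. Every idempotent of $L(F)_0$ lies below some $1_Y$. Together with ii), this shows that $\can$ identifies the scales.

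Now let $p,p'\in D(F)$. For $H$ large, $p\eps_{0,0}$ and $p'\eps_{k,k}$ are idempotent diagonal matrices in $B_H$, hence sums of diagonal matrix units. In ii) we take for $p''\eps_{0,0}$ a suitable partial sum. In iii) we match, block by block, the diagonal matrix units of $p'\eps_{k,k}$ with those of $p\eps_{0,0}$, and we let $x\eps_{0,k}$ be the corresponding sum of matrix units. Then $xx^\ast=p$ and $x^\ast x=p'$. Moreover $x=\sum_mx_m$, where each $x_m$ has the form $\alpha q_{v,Z}\beta^\ast$ and the projections $x_m^\ast x_m\in D(F)$ are orthogonal. Let $d\in D(F)$. As $d$ commutes with these projections, $x_mdx_n^\ast=0$ for $m\neq n$. Therefore $xdx^\ast=\sum_mx_mdx_m^\ast\in D(F)$.
\end{proof}

When $\ell$ is a principal ideal domain we use $\can$ to identify $\gBF(F)$ with the graded Grothendieck groups of both $L(F)$ and $L(F)[t]=L_{\ell[t]}(F)$. Both evaluation maps then induce the identity. Thus a graded homomorphism $f\colon L(E)\to L(F)$ induces a morphism of scaled modules $K_0^{\gr}(f)\colon\gBF(E)\to\gBF(F)$ which depends only on the homotopy class of $f$. We say that $f$ is a \emph{lift} of this morphism.

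\section{Lifting morphisms of scaled modules}\label{sec:lift}

\begin{thm}\label{thm:lift}
Let $\ell$ be a commutative unital ring with involution, $E$ a countable graph, $F$ any graph and $\phi\colon\gBF(E)\to\gBF(F)$ a morphism of scaled modules. There is a graded, diagonal preserving $\ast$-homomorphism $f\colon L(E)\to L(F)$ that fits in a commutative square
\[
\begin{tikzcd}
K_0^{\gr}(L(E))\arrow{r}{K_0^{\gr}(f)}&K_0^{\gr}(L(F))\\
\gBF(E)\arrow{u}{\can}\arrow{r}{\phi}&\gBF(F).\arrow{u}[swap]{\can}
\end{tikzcd}
\]
If $E^0$ and $F^0$ are finite and $\phi[1_E]=[1_F]$, then $f$ is unital.
\end{thm}
\begin{proof}
By extension of scalars and the naturality of $\can$, we may assume that $\ell=\Z$.

Enumerate $E^0=\{v^1,v^2,\dots\}$. We construct orthogonal projections $p_v\in D(F)$ with $[p_v]=\phi[v]$. Suppose this has been done for $v^1,\dots,v^{n-1}$, and let $p$ be the sum of the projections obtained. As $\phi$ preserves scales, there is a finite $Y\subset F^0$ with $p\le1_Y$ and $\phi([v^1]+\dots+[v^n])\le[1_Y]$. Then $0\le\phi[v^n]\le[1_Y-p]$, and Proposition \ref{prop:idem} ii) provides $p_{v^n}\le1_Y-p$.

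Next fix $v\in E^0$ and enumerate $s^{-1}(v)=\{e^1,e^2,\dots\}$. We construct orthogonal projections $p_e\le p_v$ in $D(F)$ with $[p_e]=\sigma^{|e|}\phi[r(e)]$. If this has been done for $e^1,\dots,e^{n-1}$, then
\[
\Big[p_v-\sum_{i<n}p_{e^i}\Big]-\sigma^{|e^n|}\phi[r(e^n)]=\phi[q_{v,\{e^1,\dots,e^n\}}]\ge0,
\]
so Proposition \ref{prop:idem} ii) provides $p_{e^n}\le p_v-\sum_{i<n}p_{e^i}$. If $v$ is regular, then $p_v-\sum_{s(e)=v}p_e$ has class zero and therefore vanishes.

By Proposition \ref{prop:idem} iii) there are $x_e\in p_eL(F)_{|e|}p_{r(e)}$ with $x_ex_e^\ast=p_e$, $x_e^\ast x_e=p_{r(e)}$ and $x_eD(F)x_e^\ast\subset D(F)$. The projections $p_e$, $e\in E^1$, are pairwise orthogonal, so the elements $p_v,x_e,x_e^\ast$ satisfy the relations of $L(E)$. They define a graded $\ast$-homomorphism $f$ with $[f(v)]=\phi[v]$ for all $v$. Induction on the length of a path $\alpha$ shows that $f(\alpha\alpha^\ast)\in D(F)$. Under the last hypothesis, the idempotent $1_F-f(1_E)$ has class zero and so it vanishes.
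\end{proof}

Countability is needed both for the edges and for the vertices of $E$.

\begin{prop}\label{prop:sharp}
Let $\ell$ be a field and $E$ an uncountable graph such that either $E^0$ is countable or $E^1=\emptyset$. Then there are a countable graph $F$ and a morphism of scaled modules $\phi\colon\gBF(E)\to\gBF(F)$ with no lift. If $E^0$ is countable, $\phi$ can be taken to be an isomorphism.
\end{prop}
\begin{proof}
If $E^0$ is countable, form $F$ from $E$ by shrinking each uncountable set of edges with given source, range and degree to a countably infinite subset. This changes neither the presentation of the Bowen-Franks module, nor its cone, nor its scale. Let $\phi$ be the identity. If $E^1=\emptyset$, let $F$ consist of two vertices $a,b$ and a countably infinite set of edges of degree one from $a$ to $b$. Put $\phi[v]=\sigma[b]$ for all $v\in E^0$. This preserves scales because $n\sigma[b]\le[a]$ for all $n$.

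A lift would send the elements $ee^\ast$ in the first case, and the vertices in the second, to uncountably many orthogonal idempotents of nonzero class. This is impossible, since $L(F)$ has countable dimension.
\end{proof}

\section{Determinants and frames}\label{sec:frames}

In this section and the next, $\ell$ is a Euclidean domain. Besides Proposition \ref{prop:idem} for $\ell$ and $\ell[t]$, we use that $\ell[t]^\times=\ell^\times$ and that $SL_n(\ell)$ is generated by elementary matrices for every $n$. Fix a graph $F$ and put
\[
R=L(F),\qquad A=R_0,\qquad K=\gBF(F)\otimes_\Z\ell^\times .
\]
The $\Z[\sigma]$-module $K$ is written additively. We adjoin a new unit $1$ to $R$, even if $R$ is unital, and write $A^+=A\oplus\ell1$. For an idempotent $P\in A^+$ consider the groups
\[
U(P)=(A^+)^\times\cap(1+PAP),\qquad U_t(P)=(A^+[t])^\times\cap(1+PAP[t]).
\]
If $p\le P$ is an idempotent of $A$ and $\lambda\in\ell^\times$, then $\theta(p,\lambda):=1+(\lambda-1)p$ belongs to $U(P)$. Let $G(P)\subset K$ be the subgroup generated by the elements $[p]\otimes\lambda$ for all such $p$ and $\lambda$.

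Either $P\in A$, or $P=1-p'$ with $p'\in A$. In the second case the idempotents $1_Y-p'$, with $Y\subset F^0$ finite and large, are local units for $PAP$. So in both cases each element of $U(P)$ lies in $U(p)$ for some idempotent $p\le P$ of $A$. Also, by Proposition \ref{prop:idem} ii), the set of classes of the idempotents $p\le P$ of $A$ is
\begin{equation}\label{eq:below}
\{b:0\le b\le[P]\}\quad\text{if }P\in A,\qquad\{b\ge0:b+[p']\in\Sigma(F)\}\quad\text{if }P=1-p'.
\end{equation}
If $P$ or $1-P$ belongs to $D(F)$, each of these classes is attained by some $p\le P$ in $D(F)$.

\begin{lem}\label{lem:det}
There is a group homomorphism $\Det\colon U(1)\to K$ with the following properties.
\begin{itemize}
\item[i)] $\Det\theta(p,\lambda)=[p]\otimes\lambda$, and $\Det U(P)=G(P)$ for each idempotent $P\in A^+$.
\item[ii)] If $u(t)\in U_t(1)$, then $\Det u(0)=\Det u(1)$.
\item[iii)] If $u\in U(P)$ and $\Det u=0$, there is $u(t)\in U_t(P)$ with $u(0)=1$ and $u(1)=u$.
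\item[iv)] Let $a\in A$ be an idempotent, $x\in R_ka$, $y\in aR_{-k}$ and $yx=a$. Then $\Det(1+x(z-1)y)=\sigma^k\Det z$ for all $z\in U(a)$.
\item[v)] If $h\colon L(F)\to L(F')$ is a graded homomorphism, extended by $h(1)=1$, then $\Det h(u)=(K_0^{\gr}(h)\otimes\id)\Det u$.
\end{itemize}
\end{lem}
\begin{proof}
Identify $A$ with $A\eps_{0,0}\subset\widehat R$. Given $u\in U(1)$, choose $H$ such that $u-1$ and $u^{-1}-1$ lie in $B_H$. Then $1_{B_H}+(u-1)$ is a unit of $B_H$. Let $\lambda_\nu\in\ell^\times$ be the determinant of its component in the block $\nu\in T_H$, and put
\[
\Det_Hu=\sum_{\nu\in T_H}[q_\nu]\otimes\lambda_\nu\ \in\ K_0(B_H)\otimes\ell^\times=(\ell^\times)^{T_H}.
\]
Let $H\subset H'$ and $\nu'\in T_{H'}$. Since projective $\ell$-modules are free, after a change of basis the map $B_H\to M_{n_{\nu'}}(\ell)$ is block diagonal. It consists of a zero block and, for each $\nu$, of $m_{\nu,\nu'}$ copies of the block $\nu$, where $[q_\nu^H]=\sum_{\nu'}m_{\nu,\nu'}[q_{\nu'}^{H'}]$. Hence $\Det_Hu$ maps to $\Det_{H'}u$. This defines a homomorphism $\Det$ with values in $\colim_HK_0(B_H)\otimes\ell^\times=K$.

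i) The first formula is clear, and it gives $G(P)\subset\Det U(P)$. Conversely, let $u\in U(p)$ with $p\le P$ in $A$, and take $H$ as above with $p\in B_H$. If $\lambda_\nu\neq1$ then $p$ is nonzero in the block $\nu$, so $0\le[q_\nu]\le[p]$. By Proposition \ref{prop:idem} ii), $\Det u\in G(P)$.

ii) For $H$ large, the block determinants of $u(t)$ are units of $\ell[t]$, hence constants.

iii) Take $p$ and $H$ as in i). After enlarging $H$ we have $\Det_Hu=0$. The ring $pB_Hp\subset PAP$ is a product of matrix rings over $\ell$, and every component of $pup$ has determinant one. Writing these components as products of elementary matrices, we get $u=\prod_i(1+n_i)$ with $n_i\in PAP$ and $n_i^2=0$. Put $u(t)=\prod_i(1+tn_i)$.

iv) The assignment $z\mapsto1+x(z-1)y$ defines group homomorphisms $U(a)\to U(1)$ and $U_t(a)\to U_t(1)$. By i) and iii), $U(a)$ is generated by the elements $\theta(p,\lambda)$ with $p\le a$ and the elements $z(1)$ with $z(t)\in U_t(a)$ and $z(0)=1$. On the latter both sides of the formula vanish, by ii). The former are sent to $\theta(xpy,\lambda)$, and $[xpy]=\sigma^k[p]$ by \eqref{eq:shift}.

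v) Argue as in iv) with the generators of $U(1)$, using $h(\theta(p,\lambda))=\theta(h(p),\lambda)$.
\end{proof}

\begin{defn}
Let $P$ be either $1$ or an idempotent of $A$. Let $J$ be a countable set and, for each $j\in J$, let $a_j\in A$ be an idempotent and $k_j$ an integer. A \emph{frame} in $P$ of type $(a_j,k_j)_{j\in J}$ is a family $\xi=(x_j,y_j)_{j\in J}$ such that
\[
x_j\in PR_{k_j}a_j,\qquad y_j\in a_jR_{-k_j}P,\qquad y_ix_j=\delta_{i,j}a_j .
\]
A family $\xi(t)$ satisfying the same conditions with $R[t]$ in place of $R$ is a \emph{polynomial frame}. In that case we say that $\xi(0)$ and $\xi(1)$ are \emph{homotopic}.
\end{defn}

For the rest of the section, $P$ and the type are fixed. For a finite set $Z\subset J$, the element $P_Z(\xi)=P-\sum_{j\in Z}x_jy_j$ is an idempotent, which decreases as $Z$ grows. The group $U(P)$ acts on frames by $u\cdot(x_j,y_j)=(ux_j,y_ju^{-1})$. We say that $u$ \emph{carries $\xi$ to $\xi'$ on $Z$} if $u\cdot(x_j,y_j)=(x'_j,y'_j)$ for all $j\in Z$.

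\begin{lem}\label{lem:transitive}
Let $\xi,\xi'$ be frames and $Z\subset J$ a finite set. Some $u\in U(P)$ carries $\xi$ to $\xi'$ on $Z$. The same holds for polynomial frames, with $u\in U_t(P)$. The elements of $U(P)$ that carry $\xi$ to itself on $Z$ are those of $U(P_Z(\xi))$.
\end{lem}
\begin{proof}
With all sums taken over $Z$, put
\[
p=\sum x_jy_j,\qquad p'=\sum x'_jy'_j,\qquad b=\sum x'_jy_j,\qquad\bar b=\sum x_jy'_j .
\]
Then $\bar bb=p$ and $b\bar b=p'$, so $[p]=[p']$. Choose an idempotent $q\in A$ with $p,p'\le q\le P$, namely $q=P$ if $P\in A$ and $q=1_Y$ with $Y$ large if $P=1$. As $[q-p]=[q-p']$, Proposition \ref{prop:idem} iii) gives $c\in(q-p')A(q-p)$ and $\bar c\in(q-p)A(q-p')$ with $\bar cc=q-p$ and $c\bar c=q-p'$. Then $u=b+c+1-q$ has inverse $\bar b+\bar c+1-q$ and carries $\xi$ to $\xi'$ on $Z$. The same argument applies over $\ell[t]$.

Finally, $u$ carries $\xi$ to itself on $Z$ if and only if $(u-1)p=0=p(u-1)$. For $u\in U(P)$ this says that $u-1\in(P-p)A(P-p)$.
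\end{proof}

Fix a \emph{base frame} $\xi^0=(x_j^0,y_j^0)$, write $P_Z=P_Z(\xi^0)$, and put
\[
Q=\varprojlim_{Z}\,G(P)/G(P_Z),
\]
where $Z$ runs over the finite subsets of $J$. Given a frame $\xi$, choose for each $Z$ an element $u_Z\in U(P)$ that carries $\xi^0$ to $\xi$ on $Z$. By Lemma \ref{lem:transitive} it is unique up to right multiplication by $U(P_Z)$, and if $Z\subset Z'$ then $u_{Z'}$ is a possible choice of $u_Z$. By Lemma \ref{lem:det} i) we obtain a well defined element
\[
\Delta(\xi)=\big(\Det u_Z+G(P_Z)\big)_Z\in Q .
\]

\begin{prop}\label{prop:frames}
Two frames $\xi,\xi'$ are homotopic if and only if $\Delta(\xi)=\Delta(\xi')$. Every element of $Q$ equals $\Delta(\xi)$ for some frame $\xi$. If $P\in D(F)\cup\{1\}$ and $x_j^0y_j^0\in D(F)$ for all $j$, this frame can be taken of the form $(u_j\cdot(x_j^0,y_j^0))_j$, where each $u_j$ is a product of elements $\theta(p,\lambda)$ with $p\in D(F)$.
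\end{prop}
\begin{proof}
Let $\xi(t)$ be a polynomial frame and $Z\subset J$ a finite set. By Lemma \ref{lem:transitive}, some $u(t)\in U_t(P)$ carries the constant frame $\xi^0$ to $\xi(t)$ on $Z$. Since $\Det u(0)=\Det u(1)$, we get $\Delta(\xi(0))=\Delta(\xi(1))$.

For the rest of the proof, fix finite sets $\emptyset=Z_0\subset Z_1\subset\cdots$ with union $J$. Suppose that $\Delta(\xi)=\Delta(\xi')$. Choose $u_n,u_n'\in U(P)$ carrying $\xi^0$ on $Z_n$ to $\xi$ and $\xi'$ respectively, with $u_0=u'_0=1$. Their determinants agree modulo $G(P_{Z_n})=\Det U(P_{Z_n})$. Multiplying $u_n$ on the right by an element of $U(P_{Z_n})$, we may assume that they are equal. Then $b_n=u_n'u_n^{-1}$ carries $\xi$ to $\xi'$ on $Z_n$, and $\Det b_n=0$.

For $n\geq 1$, the element $c_n=b_{n-1}^{-1}b_n$ carries $\xi$ to itself on $Z_{n-1}$. Hence it belongs to $U(P_{Z_{n-1}}(\xi))$, and $\Det c_n=0$. By Lemma \ref{lem:det} iii) there is $c_n(t)\in U_t(P_{Z_{n-1}}(\xi))$ with $c_n(0)=1$ and $c_n(1)=c_n$. Define
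\[
(x_j(t),y_j(t))=\big(c_1(t)\cdots c_n(t)\big)\cdot(x_j,y_j)\qquad(j\in Z_n).
\]
This does not depend on $n$, because $c_m(t)$ fixes $(x_j,y_j)$ whenever $j\in Z_{m-1}$. Any two indices lie in a common $Z_n$, so we have defined a polynomial frame. Its value at $0$ is $\xi$. Its value at $1$ is $\xi'$, since $c_1\cdots c_n=b_n$.

Now take an element of $Q$ and represent its $Z_n$-coordinate by $\gamma_n\in G(P)$, with $\gamma_0=0$. Then $\gamma_n-\gamma_{n-1}\in G(P_{Z_{n-1}})$ equals $\Det c_n$, where $c_n$ is a product of elements $\theta(p,\lambda)$ with $p\le P_{Z_{n-1}}$. As before, $(c_1\cdots c_n)\cdot(x_j^0,y_j^0)$, for $j\in Z_n$, defines a frame. Its invariant is the given element, because $\Det(c_1\cdots c_n)=\gamma_n$. Under the last hypothesis of the statement, the idempotents $p$ can be taken in $D(F)$, as observed after \eqref{eq:below}.
\end{proof}

\section{The homotopy classes of lifts}\label{sec:classes}

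We keep the notation of Section \ref{sec:frames}. Let $E$ be a countable graph and $\phi\colon\gBF(E)\to\gBF(F)$ a morphism of scaled modules. For $v\in E^0$ and finite sets $Z\subset s^{-1}(v)$ and $X\subset E^0$, consider the following subgroups of $K=\gBF(F)\otimes\ell^\times$:
\begin{align*}
G_{v,Z}&=\big\langle\, b\otimes\lambda\ :\ 0\le b\le\phi[q_{v,Z}],\ \lambda\in\ell^\times\big\rangle,&G_v&=G_{v,\emptyset},\\
G_{\bullet,X}&=\big\langle\, b\otimes\lambda\ :\ b\ge0,\ b+\phi[1_X]\in\Sigma(F),\ \lambda\in\ell^\times\big\rangle,&G_\bullet&=G_{\bullet,\emptyset}.
\end{align*}
They decrease as $Z$ and $X$ grow. Put
\[
Q_v=\varprojlim_ZG_v/G_{v,Z},\qquad Q_\bullet=\varprojlim_XG_\bullet/G_{\bullet,X}.
\]
Thus $Q_v=G_v$ if $v$ is regular, and $Q_v=0$ if $v$ is a sink. Note that $\sigma^{|e|}G_{r(e)}\subset G_{v,Z}$ for $e\in s^{-1}(v)\setminus Z$, and that $G_v\subset G_{\bullet,X}$ for $v\notin X$. Hence the formulas below do define elements of the inverse limits.

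\begin{defn}\label{defn:omega}
Let $\partial\colon\prod_{v\in E^0}G_v\to Q_\bullet\times\prod_{v\in E^0}Q_v$ be the homomorphism with coordinates
\[
\partial(\gamma)_{\bullet,X}=\sum_{v\in X}\gamma_v+G_{\bullet,X},\qquad
\partial(\gamma)_{v,Z}=-\gamma_v+\sum_{e\in Z}\sigma^{|e|}\gamma_{r(e)}+G_{v,Z}.
\]
We put $\Omega(\phi)=\coker\partial$.
\end{defn}

Fix a lift $f$ of $\phi$. It determines a frame $(f(v),f(v))_{v\in E^0}$ in $1$, of type $(f(v),0)_v$. For each $v\in E^0$ it also determines a frame $(f(e),f(e^\ast))_{e\in s^{-1}(v)}$ in $f(v)$, of type $(f(r(e)),|e|)_e$. We use these as base frames. By \eqref{eq:below}, the corresponding groups $Q$ are $Q_\bullet$ and $Q_v$.

An \emph{$f$-system} $\Xi$ is a choice of one frame of each of these kinds: a frame $(w_v,\bar w_v)_{v\in E^0}$ in $1$ and, for each $v$, a frame $(x_e,y_e)_{e\in s^{-1}(v)}$ in $f(v)$. No compatibility between the frames is required. Their invariants form an element
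\[
\Delta(\Xi)\in Q_\bullet\times\prod_{v\in E^0}Q_v .
\]
\emph{Polynomial $f$-systems} are defined in the same way, using polynomial frames.

\begin{lem}\label{lem:systems}
Each $f$-system $\Xi$ defines a lift $g_\Xi$ of $\phi$ by
\begin{equation}\label{eq:gxi}
g_\Xi(v)=w_v\bar w_v,\qquad g_\Xi(e)=w_{s(e)}x_e\bar w_{r(e)},\qquad g_\Xi(e^\ast)=w_{r(e)}y_e\bar w_{s(e)},
\end{equation}
and every lift of $\phi$ has this form. Likewise, polynomial $f$-systems define elementary homotopies between lifts of $\phi$, and every such homotopy arises in this way.
\end{lem}
\begin{proof}
The elements \eqref{eq:gxi} have the correct degrees. All relations of $L(E)$ other than (CK2) follow at once from $\bar w_vw_{v'}=\delta_{v,v'}f(v)$ and from $y_ex_{e'}=\delta_{e,e'}f(r(e))$ for $s(e)=s(e')$. If $v$ is regular, then by \eqref{eq:shift} the idempotent $f(v)-\sum_{s(e)=v}x_ey_e$ has class $\phi[v]-\sum_{s(e)=v}\sigma^{|e|}\phi[r(e)]=0$. So it vanishes, and (CK2) follows. Finally $[g_\Xi(v)]=[f(v)]=\phi[v]$.

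Conversely, let $g$ be a lift of $\phi$. By Proposition \ref{prop:idem} iii) there are $w_v\in g(v)Af(v)$ and $\bar w_v\in f(v)Ag(v)$ with $w_v\bar w_v=g(v)$ and $\bar w_vw_v=f(v)$. They form a frame, because the $g(v)$ are orthogonal. Together with
\begin{equation}\label{eq:recover}
x_e=\bar w_{s(e)}g(e)w_{r(e)},\qquad y_e=\bar w_{r(e)}g(e^\ast)w_{s(e)}
\end{equation}
they form an $f$-system $\Xi$ with $g_\Xi=g$. Since Proposition \ref{prop:idem} holds over $\ell[t]$, both arguments apply with $R[t]$ in place of $R$.
\end{proof}

Given an $f$-system $\Xi$ and $z=(z_v)\in\prod_{v\in E^0}U(f(v))$, let $\Xi z$ be the $f$-system
\[
w'_v=w_vz_v,\qquad\bar w'_v=z_v^{-1}\bar w_v,\qquad x'_e=z_{s(e)}^{-1}x_ez_{r(e)},\qquad y'_e=z_{r(e)}^{-1}y_ez_{s(e)}.
\]

\begin{lem}\label{lem:gauge}
We have $g_\Xi=g_{\Xi'}$ if and only if $\Xi'=\Xi z$ for some $z$. Moreover,
\[
\Delta(\Xi z)=\Delta(\Xi)+\partial\big((\Det z_v)_v\big).
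\]
\end{lem}
\begin{proof}
It is clear from \eqref{eq:gxi} that $g_{\Xi z}=g_\Xi$. Suppose that $g_\Xi=g_{\Xi'}=g$. Then $z_v=1-f(v)+\bar w_vw'_v$ belongs to $U(f(v))$, with inverse $1-f(v)+\bar w'_vw_v$. We have $w'_v=w_vz_v$ and $\bar w'_v=z_v^{-1}\bar w_v$. Both systems satisfy \eqref{eq:recover}, so $\Xi'=\Xi z$.

For finite sets $X\subset E^0$ and $Z\subset s^{-1}(v)$, consider
\[
\prod_{v'\in X}\big(1+w_{v'}(z_{v'}-1)\bar w_{v'}\big)\in U(1),\qquad
z_v^{-1}\prod_{e\in Z}\big(1+x_e(z_{r(e)}-1)y_e\big)\in U(f(v)).
\]
The first element carries the vertex frame of $\Xi$ to that of $\Xi z$ on $X$. The second carries the frame of $\Xi$ at $v$ to that of $\Xi z$ on $Z$. By Lemma \ref{lem:det} iv), their determinants are $\sum_{v'\in X}\Det z_{v'}$ and $-\Det z_v+\sum_{e\in Z}\sigma^{|e|}\Det z_{r(e)}$. This gives the formula.
\end{proof}

By the last two lemmas, each lift $g$ of $\phi$ has a well defined invariant $d_f(g)\in\Omega(\phi)$, namely the class of $\Delta(\Xi)$ for any $f$-system $\Xi$ with $g_\Xi=g$.

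\begin{thm}\label{thm:classes}
Let $\ell$ be a Euclidean domain, $E$ a countable graph, $F$ any graph and $\phi\colon\gBF(E)\to\gBF(F)$ a morphism of scaled modules.
\begin{itemize}
\item[i)] For each lift $f$ of $\phi$, the map $d_f$ induces a bijection from the set of graded homotopy classes of lifts of $\phi$ onto $\Omega(\phi)$.
\item[ii)] Any two homotopic lifts are joined by a single elementary homotopy.
\item[iii)] Each homotopy class of lifts contains a diagonal preserving homomorphism. If $\ell=\Z$, it contains a diagonal preserving $\ast$-homomorphism.
\end{itemize}
\end{thm}
\begin{proof}
By Lemma \ref{lem:systems}, an elementary homotopy between two lifts comes from a polynomial $f$-system $\Xi(t)$. By Proposition \ref{prop:frames}, $\Delta(\Xi(0))=\Delta(\Xi(1))$. Hence $d_f$ is constant on homotopy classes. The frames of an $f$-system can be chosen independently of each other, so the same proposition shows that $d_f$ is surjective.

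Suppose that $d_f(g_\Xi)=d_f(g_{\Xi'})$, say $\Delta(\Xi')-\Delta(\Xi)=\partial(\gamma)$. By Lemma \ref{lem:det} i) there are $z_v\in U(f(v))$ with $\Det z_v=\gamma_v$. By Lemma \ref{lem:gauge}, replacing $\Xi$ by $\Xi z$ does not change $g_\Xi$ and achieves $\Delta(\Xi)=\Delta(\Xi')$. Proposition \ref{prop:frames} now joins each frame of $\Xi$ to the corresponding frame of $\Xi'$ by a polynomial frame. These form a polynomial $f$-system, and hence give an elementary homotopy from $g_\Xi$ to $g_{\Xi'}$. This proves i) and ii).

For iii), let $f$ be a diagonal preserving $\ast$-homomorphism lifting $\phi$, as in Theorem \ref{thm:lift}. The last assertion of Proposition \ref{prop:frames} applies to all of its base frames. As $D(F)$ is commutative, it follows from i) that each class contains a map $g$ of the form
\[
g(v)=f(v),\qquad g(e)=u_{s(e)}u_ef(e)u_{r(e)}^{-1},\qquad g(e^\ast)=u_{r(e)}f(e^\ast)u_e^{-1}u_{s(e)}^{-1},
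\]
where all $u_v$ and $u_e$ are products of elements $\theta(p,\lambda)$ with $p\in D(F)$. These units commute with $D(F)$, so induction on the length of $\alpha$ gives $g(\alpha\alpha^\ast)=f(\alpha\alpha^\ast)\in D(F)$. If $\ell=\Z$, then $\lambda=\pm1$ and the units are unitary, so $g(e^\ast)=g(e)^\ast$.
\end{proof}

\begin{ex}\label{ex:rose}
Let $\cR_n$ be the graph with one vertex $v$ and $n$ loops of degree one, and let $\phi$ be the identity of $\gBF(\cR_n)$.

If $1\le n<\infty$, then $\gBF(\cR_n)=\Z[1/n]$ and $\sigma$ acts as $1/n$. Here $G_v=Q_v=Q_\bullet=K$ and $\partial(\gamma)=(\gamma,0)$, so $\Omega(\phi)\cong\Z[1/n]\otimes\ell^\times$. For $n=1$ the classes are those of the automorphisms $e\mapsto\lambda e$, $\lambda\in\ell^\times$, of the Laurent polynomial ring $L(\cR_1)$.

If $n=\infty$ and $\#Z=m$, then $2[q_{v,Z}]-[v]=[v]-2m\sigma[v]\ge0$. Comparing ranks in some $B_H$, we see that each $b$ with $0\le b\le[v]$ is a sum of two elements between $0$ and $[q_{v,Z}]$. Thus $Q_v=0$ and $Q_\bullet=G_v$, whence $\Omega(\phi)=0$. So every unital graded endomorphism of $L(\cR_\infty)$ is graded homotopic to the identity.
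\end{ex}

\begin{coro}\label{coro:faithful}
Let $\ell$ be a Euclidean domain. The functor $K_0^{\gr}$, from Leavitt path algebras of countable graphs with graded homotopy classes of maps to scaled modules, is full. It is faithful if and only if $\ell^\times=\{1\}$.
\end{coro}
\begin{proof}
Fullness is Theorem \ref{thm:lift}. If $\ell^\times$ is trivial, so are all the groups $\Omega(\phi)$. Otherwise faithfulness fails for $\cR_1$, by Example \ref{ex:rose}.
\end{proof}

\section{Lifts of isomorphisms}\label{sec:equiv}

\begin{thm}\label{thm:equiv}
Let $\ell$ be a Euclidean domain and let $F$ and $F'$ be countable graphs. A graded homomorphism $h\colon L(F)\to L(F')$ is a graded homotopy equivalence if and only if $K_0^{\gr}(h)$ is an isomorphism of scaled modules. Consequently, $L(F)$ and $L(F')$ are graded homotopy equivalent if and only if $\gBF(F)\cong\gBF(F')$ as scaled modules.
\end{thm}
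\begin{proof}
The condition on $h$ is necessary by the homotopy invariance noted at the end of Section \ref{sec:idem}. Suppose that $\psi=K_0^{\gr}(h)$ is an isomorphism. We claim that
\[
h_\ast\colon[L(E),L(F)]\to[L(E),L(F')]
\]
is bijective for every countable graph $E$. Each morphism $\gBF(E)\to\gBF(F')$ equals $\psi\phi$ for a unique morphism $\phi$. So it is enough to show that $h_\ast$ maps the classes of lifts of $\phi$ bijectively onto the classes of lifts of $\psi\phi$.

The isomorphism $\psi\otimes\id$ is $\Z[\sigma]$-linear, and it takes the subgroups $G_{v,Z}$ and $G_{\bullet,X}$ associated with $\phi$ onto those associated with $\psi\phi$. It therefore induces an isomorphism $\psi_\ast\colon\Omega(\phi)\to\Omega(\psi\phi)$. Let $f$ be a lift of $\phi$, which exists by Theorem \ref{thm:lift}. If $\Xi$ is an $f$-system, then $h(\Xi)$ is an $hf$-system and $g_{h(\Xi)}=hg_\Xi$. If $u$ carries a base frame of $f$ to a frame of $\Xi$ on a finite set, then $h(u)$ does the same for $hf$ and $h(\Xi)$. By Lemma \ref{lem:det} v) we get
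\[
d_{hf}(hg)=\psi_\ast\,d_f(g)
\]
for every lift $g$ of $\phi$. The claim now follows from Theorem \ref{thm:classes} i).

Surjectivity for $E=F'$ gives $g\colon L(F')\to L(F)$ with $hg\sim\id$. Then $hgh\sim h$, and injectivity for $E=F$ gives $gh\sim\id$. The last assertion follows from the first and Theorem \ref{thm:lift}.
\end{proof}

Since $\Z$ is Euclidean, we can now pass to arbitrary coefficients.

\begin{thm}\label{thm:anyring}
Let $\ell$ be a commutative unital ring with involution, $E$ and $F$ countable graphs, and $\phi\colon\gBF(E)\to\gBF(F)$ an isomorphism of scaled modules. There are graded, diagonal preserving $\ast$-homomorphisms $f\colon L(E)\to L(F)$ and $g\colon L(F)\to L(E)$ such that
\[
K_0^{\gr}(f)\can=\can\phi,\qquad K_0^{\gr}(g)\can=\can\phi^{-1},
\]
and such that each of $gf$ and $fg$ is joined to the identity by an elementary homotopy. If $E^0$ and $F^0$ are finite, these maps and homotopies are unital.
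\end{thm}
\begin{proof}
All the assertions are preserved by extension of scalars, so we may assume that $\ell=\Z$. Let $f$ be given by Theorem \ref{thm:lift}. By Theorem \ref{thm:equiv} it has a homotopy inverse $g$, which is necessarily a lift of $\phi^{-1}$. By Theorem \ref{thm:classes} iii) we may take $g$ to be a diagonal preserving $\ast$-homomorphism, and by Theorem \ref{thm:classes} ii) the homotopies can be taken to be elementary.

Suppose that $E^0$ and $F^0$ are finite. By Proposition \ref{prop:idem} i) and ii), $0\le b\le0$ implies $b=0$. So $[1_E]$ and $[1_F]$ are the unique largest elements of the scales, and $\phi[1_E]=[1_F]$. Hence each of our maps and homotopies sends the unit to an idempotent whose complement has class zero. This complement vanishes by Proposition \ref{prop:idem} i), applied over $\Z$ or $\Z[t]$.
\end{proof}

We finish the section with the version without scales. Let $I$ be a countable set with a function $d\colon I\to\Z$ and an element $0\in I$ such that $d(0)=0$. Grade the algebra $M_IL(E)$ of finitely supported matrices by $|x\eps_{a,b}|=|x|+d(a)-d(b)$.

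\begin{coro}\label{coro:stable}
Let $\ell$ be a Euclidean domain and let $E$ and $F$ be countable graphs. Assume one of the following:
\begin{itemize}
\item[a)] $d$ takes every integer value infinitely often;
\item[b)] $I$ is infinite, $d=0$, and $E$ and $F$ are finite graphs with the standard degrees and with no sinks or sources.
\end{itemize}
Then $M_IL(E)$ and $M_IL(F)$ are graded homotopy equivalent if and only if $\gBF(E)\cong\gBF(F)$ as preordered modules.
\end{coro}
\begin{proof}
Form a graph $E_I$ by adding to $E$, for each $v\in E^0$ and $a\in I\setminus\{0\}$, a vertex $(v,a)$ and an edge $e_{v,a}$ of degree $d(a)$ from $(v,a)$ to $v$. This creates no new closed paths. The assignments
\[
v\mapsto v\eps_{0,0},\qquad e\mapsto e\eps_{0,0},\qquad(v,a)\mapsto v\eps_{a,a},\qquad e_{v,a}\mapsto v\eps_{a,0}
\]
define a graded $\ast$-isomorphism $L(E_I)\to M_IL(E)$. Its inverse sends $\alpha\beta^\ast\eps_{a,b}$ to $e_{s(\alpha),a}\alpha\beta^\ast e_{s(\beta),b}^\ast$, where $e_{v,0}:=v$.

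We have $\gBF(E_I)=\gBF(E)$ as preordered modules, with $[(v,a)]=\sigma^{d(a)}[v]$. We claim that $\Sigma(E_I)$ is the whole cone. Each element of the cone lies below a finite sum of elements $\sigma^k[v]$, which settles case a). In case b), for $k\ge0$ the element $\sigma^{-k}[v]$ is a sum of classes of vertices, while $\sigma^k[v]\le[s(\alpha)]$ for any path $\alpha$ of length $k$ ending at $v$. This proves the claim. Now apply Theorem \ref{thm:equiv} to $E_I$ and $F_I$.
\end{proof}

\section{Graph \texorpdfstring{$C^\ast$}{C*}-algebras}\label{sec:cstar}

For a countable graph $E$, the algebra $C^\ast(E)$ is the universal $C^\ast$-completion of $L_\C(E)$, and it contains $L_\C(E)$ as a dense subalgebra \cite[Section 5.2]{lpabook}. Under the \emph{gauge action}, $z\in S^1$ multiplies the elements of degree $k$ by $z^k$. An \emph{equivariant homotopy} is an equivariant $\ast$-homomorphism $C^\ast(E)\to C([0,1],C^\ast(F))$.

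We use the following standard facts on AF algebras; see \cite{elliott,rll}. Hereditary subalgebras and unitizations of AF algebras are AF. In an AF algebra, projections with the same $K_0$-class are Murray-von Neumann equivalent. The unitary group of a unital AF algebra is path connected.

Let $F$ be countable. In this section $R_k$ denotes the $k$-th spectral subspace of $C^\ast(F)$, which is the closure of $L_\C(F)_k$, and $A=R_0$. Let $\overline B$ be the closure of $\widehat{L_\C(F)}$ in the tensor product of $C^\ast(F)$ with the compact operators on the Hilbert space with basis $\Z$. By Lemma \ref{lem:matricial} it is an AF algebra, and hence so is its corner $A\eps_{0,0}$. By continuity of $K_0$ and Proposition \ref{prop:idem}, $K_0(\overline B)=\colim_HK_0(B_H)=\gBF(F)$ as preordered modules.

Thus each projection $p\in A$ has a class $[p]\in\gBF(F)_+$, which is constant along continuous paths of projections. It lies in $\Sigma(F)$, because $p$ is close to, and hence equivalent to, a projection of $L_\C(F)_0$. Since $\eps_{0,0}\overline B\eps_{k,k}=R_k\eps_{0,k}$, for projections $p,p'\in A$ we have
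\begin{equation}\label{eq:cstar-mvn}
[p]=\sigma^k[p']\quad\Longleftrightarrow\quad p=xx^\ast\text{ and }p'=x^\ast x\text{ for some }x\in R_k .
\end{equation}
It follows that an equivariant $\ast$-homomorphism $f\colon C^\ast(E)\to C^\ast(F)$ induces a morphism of scaled modules $f_\ast\colon\gBF(E)\to\gBF(F)$, $[v]\mapsto[f(v)]$. It is the map induced by $f$ on $K_0(\overline B)$, so it is functorial and depends only on the equivariant homotopy class of $f$.

\begin{thm}\label{thm:cstar}
Let $E$ and $F$ be countable graphs. The assignment $f\mapsto f_\ast$ is a bijection from the set of equivariant homotopy classes of equivariant $\ast$-homomorphisms $C^\ast(E)\to C^\ast(F)$ onto the set of morphisms of scaled modules $\gBF(E)\to\gBF(F)$. In particular, $C^\ast(E)$ and $C^\ast(F)$ are equivariantly homotopy equivalent if and only if these scaled modules are isomorphic.
\end{thm}
\begin{proof}
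Surjectivity follows by completing the maps of Theorem \ref{thm:lift}.

For injectivity, define frames as in Section \ref{sec:frames}, with the present meaning of $R_k$ and $A$, requiring that $P$ and the $a_j$ be projections and that $y_j=x_j^\ast$. For a projection $P\in A^+$, let $U(P)$ now be the group of unitaries in $1+PAP$. This group is path connected: join $u\in U(P)$ to $1$ by a path of unitaries of the unital AF algebra $PAP+\C1$, and divide the path by its scalar part.

We claim that any two frames $\xi=(x_j)$ and $\xi'=(x'_j)$ in $P$ of the same type are joined by frames $(x_j(t))$, $t\in[0,1]$, with each $x_j(t)$ continuous in $t$. For a finite $Z\subset J$, the element $b=\sum_{j\in Z}x'_jx_j^\ast$ is a partial isometry in $PAP$. The projections $1-b^\ast b$ and $1-bb^\ast$ have the same class in $K_0(PAP+\C1)$, so there is $c\in PAP+\C1$ with $c^\ast c=1-b^\ast b$ and $cc^\ast=1-bb^\ast$. The scalar part of $c$ has modulus one, and we may rescale $c$ so that it equals $1$. Then $b+c\in U(P)$ carries $\xi$ to $\xi'$ on $Z$.

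Take finite sets $\emptyset=Z_0\subset Z_1\subset\cdots$ with union $J$, and $b_n\in U(P)$ carrying $\xi$ to $\xi'$ on $Z_n$, with $b_0=1$. As in Lemma \ref{lem:transitive}, $b_{n-1}^{-1}b_n$ lies in $U(P_{Z_{n-1}}(\xi))$. Choose a path $c_n(t)$ in this group from $1$ to $b_{n-1}^{-1}b_n$. For $j\in Z_n$ put $x_j(t)=c_1(t)\cdots c_n(t)x_j$. This is independent of $n$ and proves the claim.

Now let $f$ and $g$ be equivariant $\ast$-homomorphisms with $f_\ast=g_\ast$. By \eqref{eq:cstar-mvn} there are $w_v\in A$ with $w_v^\ast w_v=f(v)$ and $w_vw_v^\ast=g(v)$. Put $x_e=w_{s(e)}^\ast g(e)w_{r(e)}$. By the claim there is a path of frames $(w_v(t))_v$ in $1$ from $(f(v))_v$ to $(w_v)_v$. For each $v$ there is also a path of frames $(x_e(t))_{e\in s^{-1}(v)}$ in $f(v)$ from $(f(e))_e$ to $(x_e)_e$. If $v$ is regular, then $f(v)-\sum_{s(e)=v}x_e(t)x_e(t)^\ast$ is a continuous path of projections starting at zero, so it vanishes. As in Lemma \ref{lem:systems}, the formulas
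\[
v\mapsto w_v(t)w_v(t)^\ast,\qquad e\mapsto w_{s(e)}(t)\,x_e(t)\,w_{r(e)}(t)^\ast
\]
therefore define a $\ast$-homomorphism $L_\C(E)\to C([0,1],C^\ast(F))$. Its extension to $C^\ast(E)$ is an equivariant homotopy from $f$ to $g$.
\end{proof}

\begin{rmk}\label{rmk:bdr}
The algebra $C^\ast(E_I)$ is the stabilization of $C^\ast(E)$ when $I$ is infinite. So Theorem \ref{thm:cstar}, applied to $E_I$ and $F_I$, gives the $C^\ast$-algebraic version of Corollary \ref{coro:stable}. In case b), the preordered modules are isomorphic exactly when the adjacency matrices are shift equivalent (see \cite[Section 1]{bd}). That case is the theorem of \cite{bdr}.
\end{rmk}

\end{document}
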